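\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Sharp min-max formulas for nonlocal elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study operators on $C^{k,\gamma}_b(M)$ with the global comparison property, where $M$ is any Riemannian manifold. Guillen and Schwab represented Lipschitz operators of this kind as a min-max of L\'evy functionals, under a decay hypothesis at infinity and, except on $C^2_b$, for arguments smoother than the domain requires. We prove the formula on the whole domain, with no hypothesis beyond the Lipschitz bound. The linear operators in it take values in the continuous functions, their norms are at most the Lipschitz constant, and the Isaacs condition holds. We then determine exactly when they can be chosen between the extremal operators of the given map. This is always possible on a compact manifold. Except on $C^0_b$ and $C^1_b$, this sharper theorem needs only continuity in place of the Lipschitz bound. The proof combines a gliding hump argument with a continuous selection.
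\end{abstract}

\maketitle

\section{Introduction and Background}

An operator $I$ acting on functions on a manifold $M$ has the \emph{global comparison property} (GCP) if
\begin{equation*}
 u\le v\ \text{ on } M,\quad u(x)=v(x)\qquad\Longrightarrow\qquad I(u,x)\le I(v,x).
\end{equation*}
In this situation we say that $v$ touches $u$ from above at $x$. Drift-diffusion operators have the GCP, as do integro-differential operators with nonnegative kernels, and the property survives infima and suprema. Guillen and Schwab \cite[Theorem 1.6]{GS1} proved a converse: a Lipschitz map $I:C^\beta_b(M)\to C_b(M)$ with the GCP satisfies
\begin{equation}\label{eq:GS}
 I(u,x)=\min_{v}\max_{\ell}\,\{I(v,x)+\ell(u-v)\},
\end{equation}
where $\ell$ runs over a family of functionals of L\'evy type based at $x$.

Their theorem has three restrictions. It assumes a quantitative decay of the influence of distant points. Unless the domain is $C^2_b$, it gives \eqref{eq:GS} only for $u$ strictly smoother than the functions in the domain. Finally, the functionals $\ell$ are attached to single points, and they are assembled into operators with values in $C_b(M)$ only under a further equicontinuity hypothesis \cite[Theorem 1.8]{GS1}.

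In this work we remove all three restrictions, together with the assumptions on the geometry of $M$. We also identify the precise condition under which the linear operators can be chosen with the same ellipticity as $I$.

\textbf{Example (Operators on H\"older spaces).} Dirichlet-to-Neumann maps and the velocity operators of Hele-Shaw flows are naturally defined on $C^{1,\gamma}$ (see \cite{GS1,CGS}). The dual of this space contains functionals with the GCP that see only the behavior of a function at infinitesimal scales, and no L\'evy measure represents them. They can occur in the Clarke differential of $I(\cdot,x)$. We show that they are never needed, because $I(u,\cdot)$ is continuous for every $u$.

\textbf{Example (Degenerate operators).} The infinity Laplacian $(\nabla^2u\,\nabla u,\nabla u)$ and the $p$-Laplacian with $p>2$ are continuous on $C^2_b$ but not Lipschitz. Theorem \ref{thm:sharp} applies to them, and the linear operators it produces are local. This answers the degenerate case of \cite[Question 5.4]{GS1}.

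\subsection{Statement of The Main Results}

Throughout, $M$ is a smooth connected Riemannian manifold without boundary, of dimension $d\ge1$. It need not be complete. Fix an integer $k\ge0$ and $\gamma\in[0,1]$, and put
\begin{equation*}
 X=C^{k,\gamma}_b(M),\qquad \norm{u}=\sum_{i=0}^k\norm{\nabla^iu}_\infty+[\nabla^ku]_\gamma,\qquad \beta=\min\{k+\gamma,2\}.
\end{equation*}
The H\"older seminorm is computed by parallel transport along geodesic segments of length at most $1$. It is omitted when $\gamma=0$, so that $C^{k,0}_b=C^k_b$. We also fix a nonempty open convex set $U\subset X$ and a nonempty open set $\Omega\subset M$, and consider maps $I:U\to C(\Omega)$. The main case is $U=X$, $\Omega=M$. We call $I$ \emph{continuous} if $(u,x)\mapsto I(u,x)$ is continuous, and \emph{$\Lambda$-Lipschitz} if $|I(u,x)-I(v,x)|\le\Lambda\norm{u-v}$ for all $u,v,x$.

\begin{DEF}\label{def:Levy}
A \emph{L\'evy functional at $x$} is a functional given, for every $u\in X$, by
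\begin{equation}\label{eq:Levy}
\begin{split}
 \ell(u)={}&\operatorname{tr}(A\nabla^2u(x))+(B,\nabla u(x))+Cu(x)\\
 &+\int_{M\setminus\{x\}}\big[u(y)-u(x)-\mathbf 1_{B_r(x)}(y)(\nabla u(x),\exp_x^{-1}y)\big]\,\mu(dy).
\end{split}
\end{equation}
Here $A\ge0$, $r$ is less than the injectivity radius at $x$, and $\mu$ is a nonnegative Borel measure with $\int\min\{1,d(x,y)\}^\beta\mu(dy)<\infty$. The term containing $A$ is absent if $k\le1$, and both terms containing $\nabla u$ are absent if $k=0$. A \emph{L\'evy operator} is a linear map $L:X\to C(\Omega)$ such that $L(\cdot,x)$ is a L\'evy functional at $x$ for each $x\in\Omega$.
\end{DEF}

In particular, no diffusion is allowed on $C^{1,1}_b$ and no drift on $C^{0,1}_b$. The first result is a characterization with no side conditions.

\begin{thm}\label{thm:Lip}
A map $I:U\to C(\Omega)$ is $\Lambda$-Lipschitz and has the GCP if and only if there are functions $f^{ab}\in C(\Omega)$ and L\'evy operators $L^{ab}$, with $|L^{ab}(w,x)|\le\Lambda\norm{w}$, such that for all $u\in U$ and $x\in\Omega$,
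\begin{equation}\label{eq:saddle}
 I(u,x)=\min_a\sup_b\,\{f^{ab}(x)+L^{ab}(u,x)\}=\sup_b\inf_a\,\{f^{ab}(x)+L^{ab}(u,x)\}.
\end{equation}
In that case we also have
\begin{equation}\label{eq:minsup}
 I(u,x)=\min_{v\in U}\sup_{L\in\LL}\,\{I(v,x)+L(u-v,x)\},
\end{equation}
where $\LL$ is the family of all L\'evy operators obeying the same bound. If $I$ takes values in $C_b(\Omega)$, each $f^{ab}$ can be taken bounded.
\end{thm}

The equality of the two expressions in \eqref{eq:saddle} is the Isaacs condition. In applications the linear operators should inherit more from $I$ than a norm bound, for instance its locality or its ellipticity constants. This information is carried by the \emph{extremal operator}
\begin{equation}\label{eq:Mplus}
 \MM^+(w,x)=\sup\Big\{\frac{I(v+tw,x)-I(v,x)}{t}\ :\ t>0,\ \ v,\,v+tw\in U\Big\}\in(-\infty,\infty].
\end{equation}
Let $\LL(I)$ be the set of L\'evy operators $L$ such that
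\begin{equation*}
 -\MM^+(-w,x)\le L(w,x)\le\MM^+(w,x)\qquad\text{for all } w\in X,\ x\in\Omega.
\end{equation*}
Any family of linear operators that represents $I$ as a min-max has supremum at least $\MM^+$. So a representation within $\LL(I)$ has the smallest possible extremal operators.

Fix cutoffs $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$, such that $\chi_{j+1}=1$ near the support of $\chi_j$ and the sets $\{\chi_j=1\}$ exhaust $M$. The only obstruction to such a representation is the failure of
\begin{equation}\tag{F}\label{eq:F}
 \lim_{j\to\infty}\MM^+\big(w-c(1-\chi_j),x\big)=\MM^+(w,x)\qquad\text{for all } w\in X,\ c>0,\ x\in\Omega.
\end{equation}

\begin{thm}\label{thm:sharp}
Let $I:U\to C(\Omega)$ be continuous and have the GCP. If $X$ is $C^0_b$ or $C^1_b$, assume also that $I$ is Lipschitz. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:F} holds.
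\item[(b)] $\MM^+(w,x)=\sup_{L\in\LL(I)}L(w,x)$ for all $w\in X$ and $x\in\Omega$.
\item[(c)] For all $u,v\in U$ and $\ep>0$ there is $L\in\LL(I)$ with $\sup_\Omega|I(u)-I(v)-L(u-v)|\le\ep$.
\item[(d)] Formula \eqref{eq:minsup} holds with $\LL=\LL(I)$, for all $u\in U$ and $x\in\Omega$.
\item[(e)] Formula \eqref{eq:saddle} holds with some $f^{ab}\in C(\Omega)$ and $L^{ab}\in\LL(I)$, for all $u\in U$ and $x\in\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{eq:F} holds trivially when $M$ is compact. Since $\MM^+$ is subadditive (Lemma \ref{lem:Mplus}), it also follows from
\begin{equation}\tag{T}\label{eq:T}
 \lim_{j\to\infty}\MM^+(1-\chi_j,x)=0\qquad\text{for each } x\in\Omega.
\end{equation}
Neither condition depends on the choice of cutoffs. The decay hypothesis \cite[(1.3)]{GS1} gives $\MM^+(1-\chi_j,x)\le C\omega(r)$ once $x\in B_r$ and $\chi_j=1$ near $\overline{B_{2r}}$, where $\omega(r)\to0$ as $r\to\infty$. Thus Theorem \ref{thm:sharp} applies under the hypotheses of \cite[Theorem 1.6]{GS1}.
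\end{rem}

\begin{rem}
Section \ref{sec:examples} shows that Theorem \ref{thm:sharp} cannot be improved in the obvious ways. Condition \eqref{eq:F} can fail. Continuity in $x$ is indispensable. The Lipschitz assumption cannot be dropped on $C^0_b$ or $C^1_b$. On H\"older spaces the supremum in (d) need not be attained, although it is attained when $\gamma=0$, $I$ is Lipschitz and \eqref{eq:T} holds (Remark \ref{rem:max}).
\end{rem}

The last result concerns quantitative dependence on $x$. On $\R^d$, write $\tau_xu=u(\cdot+x)$ and $F_x(u)=I(\tau_{-x}u,x)$, so that $I(u,x)=F_x(\tau_xu)$.

\begin{thm}\label{thm:modulus}
Let $M=\Omega=\R^d$, and let $I:X\to C_b(\R^d)$ be $\Lambda$-Lipschitz, with the GCP and \eqref{eq:T}. Let $\omega$ be a modulus of continuity, and let $N:X\to[0,\infty)$ be positively homogeneous and bounded on the unit ball. Suppose that for all $x,y\in\R^d$ and $v,w\in X$,
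\begin{equation}\label{eq:mod}
 |F_x(v+w)-F_x(v)-F_y(v+w)+F_y(v)|\le\omega(|x-y|)N(w).
\end{equation}
Then \eqref{eq:saddle} holds with operators $L^{ab}\in\LL(I)$ of the form $L^{ab}(u,x)=\ell^{ab}_x(\tau_xu)$, where
\begin{equation*}
 |\ell^{ab}_x(w)-\ell^{ab}_y(w)|\le\omega(|x-y|)N(w).
\end{equation*}
If $I$ commutes with translations, then $\omega=0$ is admissible, the $L^{ab}$ have constant coefficients, and the $f^{ab}$ are constants.
\end{thm}

\subsection{Background}

The linear theory is due to Courr\`ege \cite{Cou} and, on manifolds, to Bony, Courr\`ege and Priouret \cite{BCP}. Formulas of the type \eqref{eq:GS} for local operators go back at least to Evans and Souganidis \cite{ES}. Ellipticity with respect to nonlocal extremal operators was developed by Caffarelli and Silvestre \cite{CS}.

The closest work after \cite{GS1} is its Euclidean sequel \cite{GS2}. There, Theorem 1.9 gives a formula with pointwise functionals on $C^2_b(\R^d)$ and no decay hypothesis, using Clarke's differential \cite{Cla}. Linear operators with values in $C_b$ are obtained if $I$ commutes with translations (Theorem 1.10), or under a decay hypothesis and a modulus in $x$ (Theorem 1.11). Versions for H\"older spaces are stated in Theorem 1.14. Related formulas on subsets of $C^{1,\gamma}(\R^d)$ are used in \cite{CGS,STT}. Examples \ref{ex:infinity} and \ref{ex:holder} show why an argument beyond the Clarke differential is needed for Theorems \ref{thm:Lip} and \ref{thm:sharp}: its elements need not be given by \eqref{eq:Levy} on all of $X$.

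The authors of \cite{GS2} ask for a version of their modulus hypothesis that includes translation invariant operators. Condition \eqref{eq:mod} is such a version. It differs from their Assumption 1.4 in that $v$ is translated along with $w$, and we do not claim that either condition implies the other.

K\"uhn \cite{Ku} used the Hahn--Banach theorem to represent sublinear operators on $C_c^\infty(\R^d)$ as suprema of L\'evy functionals, with no continuity in $x$. We also represent a sublinear operator by duality. Two-index families that give both an inf-sup and a sup-inf formula were constructed by Gorokhovik and Trafimovich \cite{GT} for positively homogeneous functions on $\R^n$. Our Proposition \ref{prop:hump} is a nonlinear adaptation of the gliding hump behind Phillips' lemma \cite{Ph}.

\subsection{Notation}\label{sec:notation}

The following notation is used throughout.

\smallskip
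\begin{tabular}{ll}
Notation & Definition\\ \hline
$\widehat X$ & bounded functions $w$ with $\chi_iw\in X$ for every $i$\\
$w_n\wto w$ & $w_n\to w$ in $C^k_{loc}$, with $\norm{w_n}_\infty$ and each $\norm{\chi_iw_n}$ bounded in $n$\\
flat at $x$ & all derivatives of order at most $k$ vanish at $x$\\
$r_x$ & a radius with $4r_x$ less than $1$ and the injectivity radius at $x$\\
$|y|$ & $d(x,y)$, when normal coordinates at $x$ are in use\\
$\eta_r$ & $\eta(|y|/r)$ for $0<r\le r_x$
\end{tabular}
\smallskip

\noindent Here $\eta$ is a fixed smooth nonincreasing function, equal to $1$ on $[0,1]$ and supported in $[0,2)$.

\subsection{Outline of the rest of the paper}
Section \ref{sec:extremal} reduces the min-max formulas to an extremal inequality. Section \ref{sec:selection} shows that a lower semicontinuous sublinear operator with the GCP is a supremum of L\'evy operators. Section \ref{sec:lsc} proves the required semicontinuity and contains the main new argument. The theorems are proved in Section \ref{sec:proofs}. Examples and questions are in Sections \ref{sec:examples} and \ref{sec:questions}.

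\section{From extremal inequalities to the min-max formula}\label{sec:extremal}

We consider functions $P:X\times\Omega\to(-\infty,\infty]$ with some of the following properties.
\begin{enumerate}
\item[(P1)] $P(\cdot,x)$ is positively homogeneous and subadditive, and $P(0,x)=0$.
\item[(P2)] $P(w,x)\le0$ whenever $w\le0$ and $w(x)=0$.
\item[(P3)] $P(w,x)\le\liminf_nP(w_n,x_n)$ whenever $w_n,w\in X$, $w_n\wto w$ and $x_n\to x$ in $\Omega$.
\end{enumerate}
Properties (P1) and (P2) together imply that $P$ has the GCP.

\begin{lem}\label{lem:Mplus}
If $I$ has the GCP, then $\MM^+$ satisfies \textup{(P1)} and \textup{(P2)}. The supremum in \eqref{eq:Mplus} may be restricted to $t\le1$.
\end{lem}

\begin{proof}
Homogeneity and (P2) are immediate. Let $v$ and $v+t(w_1+w_2)$ lie in $U$. The segment joining them is a compact subset of $U$. So for large $n$, the path from $v$ that takes the steps $tw_1/n$ and $tw_2/n$ alternately, $n$ times each, stays in $U$. Adding the increments of $I(\cdot,x)$ along it gives
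\begin{equation*}
 I(v+t(w_1+w_2),x)-I(v,x)\le t\MM^+(w_1,x)+t\MM^+(w_2,x).
\end{equation*}
The last assertion holds because a difference quotient is an average of difference quotients with shorter steps.
\end{proof}

Call a family $\LL$ of L\'evy operators \emph{stable} if it contains $\sum_i\theta_i(x)L_i(u,x)$ whenever $L_i\in\LL$ and $(\theta_i)$ is a locally finite continuous partition of unity on $\Omega$. For any $P$, the family $\LL_P$ of L\'evy operators with $L\le P$ is stable. Note that $\LL(I)=\LL_{\MM^+}$.

\begin{lem}\label{lem:glue}
Let $\LL$ be stable, and let $I:U\to C(\Omega)$ satisfy
\begin{equation}\label{eq:extremal}
 I(u,x)-I(v,x)\le\sup_{L\in\LL}L(u-v,x)\qquad\text{for all } u,v\in U,\ x\in\Omega.
\end{equation}
Then statements \textup{(c)}, \textup{(d)} and \textup{(e)} of Theorem \ref{thm:sharp} hold with $\LL$ in place of $\LL(I)$.
\end{lem}

\begin{proof}
Statement (d) follows from \eqref{eq:extremal}, since equality holds for $v=u$.

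For (c), put $w=u-v$ and $f=I(u)-I(v)$. At a point $x_0$, the set $\{L(w,x_0):L\in\LL\}$ is an interval. By \eqref{eq:extremal}, applied to $(u,v)$ and to $(v,u)$, its closure contains $f(x_0)$. So some $L\in\LL$ has $|L(w,\cdot)-f|<\ep$ at $x_0$, and hence near $x_0$. Gluing these operators with a partition of unity proves (c).

For (e), let $a=v$ range over $U$ and let $b=(v',n)$ range over $U\times\mathbb N$. By (c), choose $L^{ab}\in\LL$ with
\begin{equation*}
 |I(v')-I(v)-L^{ab}(v'-v)|\le1/n\quad\text{on }\Omega,
\end{equation*}
and set $f^{ab}=I(v)-L^{ab}(v)$. Then $f^{ab}+L^{ab}(u)=I(v)+L^{ab}(u-v)$. For $a=u$ this equals $I(u)$, whatever $b$ is. For $b=(u,n)$ it is within $1/n$ of $I(u)$, whatever $a$ is. Therefore
\begin{equation*}
 I(u)\le\sup_b\inf_a\,\{f^{ab}+L^{ab}(u)\}\le\inf_a\sup_b\,\{f^{ab}+L^{ab}(u)\}\le I(u),
\end{equation*}
and the last infimum is attained at $a=u$.
\end{proof}

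\section{L\'evy functionals and continuous selections}\label{sec:selection}

\subsection{Cutoffs and Courr\`ege's theorem}

\begin{lem}\label{lem:cutoff}
\textup{(i)} If $z\in X$ is flat at $x$ and $r\le r_x$, then
\begin{equation*}
 \norm{\eta_rz}\le C\norm z,\qquad \norm{\eta_rz}_{C^k}\le C\norm{z}_{C^k(B_{2r}(x))},
\end{equation*}
with $C$ independent of $r$ and $z$. In particular $\eta_rz\wto0$ as $r\to0$.

\textup{(ii)} If $g_m\in X$ have disjoint supports, $\norm{g_m}\le b$ and $\norm{g_m}_{C^k}\to0$, then $\sum g_m\in X$. This sum and its partial sums have norm at most $(k+3)b$.
\end{lem}

\begin{proof}
(i) Work in normal coordinates on $B_{2r}(x)$. For $0\le i\le k$, flatness bounds $|D^{k-i}z|$ by $Cr^{i+\gamma}\norm z$ and also by $Cr^i\norm z_{C^k(B_{2r}(x))}$. When $\gamma>0$ it bounds $[D^{k-i}z]_\gamma$ by $Cr^i\norm z$. Combine these with $|D^i\eta_r|\le Cr^{-i}$, $[D^i\eta_r]_\gamma\le Cr^{-i-\gamma}$ and the Leibniz rule.

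(ii) The series converges in $C^k_b$. At most one term contributes to a derivative at a given point, and at most two contribute to a given H\"older quotient.
\end{proof}

A L\'evy functional is bounded on $X$ and has the GCP at its base point. By Taylor's formula and dominated convergence, \eqref{eq:Levy} makes sense on $\widehat X$ and is continuous along sequences $w_n\wto w$. The converse is Courr\`ege's theorem, which we need in the following form.

\begin{lem}\label{lem:Courrege}
Let $\ell$ be a linear functional on $X$ with the GCP at $x$. Assume that
\begin{enumerate}
\item[(i)] $\ell(1-\chi_j)\to0$;
\item[(ii)] $\ell(w_n)\to0$ whenever $w_n\wto0$ and the $w_n$ are supported in one compact set.
\end{enumerate}
Then $\ell$ is a L\'evy functional at $x$.
\end{lem}

\begin{proof}
On $C_c^\infty(M\setminus\{x\})$ the functional $\ell$ is positive, so it is given by a Radon measure $\mu$ on $M\setminus\{x\}$. By mollification and (ii), $\ell(w)=\int w\,d\mu$ for every $w\in X$ with compact support in $M\setminus\{x\}$. If $\chi_j(x)=1$, the GCP gives
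\begin{equation}\label{eq:tail}
 |\ell(w)-\ell(\chi_jw)|\le\norm w_\infty\,\ell(1-\chi_j)\qquad\text{for all } w\in X.
\end{equation}
Taking $w=1-\eta_r$ shows that $\mu$ is finite outside each neighborhood of $x$. It then follows from (i) that $\ell(w)=\int w\,d\mu$ whenever $w$ vanishes near $x$.

Next, $\ell\big((\eta_{r_x}-\eta_r)|y|^\beta\big)$ stays bounded as $r\to0$. If $k\le1$, these functions are bounded in $X$ by scaling, and the claim follows from (ii). If $k\ge2$, they are touched from above at $x$ by $\eta_{r_x}|y|^2\in X$. Hence $\int\min\{1,d(x,y)\}^\beta\mu(dy)<\infty$.

If $w$ is flat at $x$, then Lemma \ref{lem:cutoff}, (ii) and dominated convergence give
\begin{equation*}
 \ell(w)=\lim_{r\to0}\ell((1-\eta_r)w)=\int w\,d\mu.
\end{equation*}
Let $\ell_0$ be $\ell$ minus the integral term in \eqref{eq:Levy}. It vanishes on flat functions, so it is a linear function of the $k$-jet at $x$. This finishes the proof if $k\le1$.

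Let $k\ge2$, and let $w$ be smooth with a local minimum $w(x)=0$. For small $r$,
\begin{equation*}
 \ell_0(w)=\ell_0(\eta_rw)=\ell(\eta_rw)-\int\eta_rw\,d\mu\ge-\int\eta_rw\,d\mu,
\end{equation*}
and the right side tends to $0$ with $r$. Thus $\ell_0(w)\ge0$. Taking $w=\ep|y|^2\pm y^\alpha$ near $x$, with $|\alpha|\ge3$, shows that $\ell_0$ has order at most two. Taking $w=(\xi\cdot y)^2$ shows that $A\ge0$.
\end{proof}

\subsection{The selection theorem}

We use three classical results.

\emph{Dixmier--Ng} \cite{Ng}. Suppose the closed unit ball $\mathbb B$ of a normed space $Z$ is compact in some Hausdorff locally convex topology. Let $Y$ be the Banach space of linear functionals on $Z$ whose restrictions to $\mathbb B$ are continuous in that topology. Then $Z=Y^*$ isometrically.

\emph{Krein--\v Smulian} \cite[V.5.7]{DS}. A convex subset of the dual of a Banach space is weak* closed if its intersection with every closed ball is weak* closed.

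\emph{Michael} \cite[Theorem 3.2$''$]{Mi}. A lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection. The value of the selection at one point may be prescribed, since shrinking one value to a singleton preserves lower semicontinuity.

\begin{prop}\label{prop:selection}
Let $P$ satisfy \textup{(P1)--(P3)}. If $X$ is $C^0_b$ or $C^1_b$, assume also that $P(w,x)\le\Lambda\norm w$ for some $\Lambda$. Then
\begin{equation*}
 P(w,x)=\sup_{L\in\LL_P}L(w,x)\qquad\text{for all } w\in X,\ x\in\Omega.
\end{equation*}
If $\gamma>0$, it suffices to use operators for which $x\mapsto L(\cdot,x)$ is continuous in the norm of $X^*$.
\end{prop}

\begin{proof}
Fix $w_0\in X$ and $x_0\in\Omega$.

\underline{Step 1: extending $P$ to $\widehat X$.}
For $w\in\widehat X$ and $c\ge\norm w_\infty$, put $w^{j,c}=\chi_jw-c(1-\chi_j)\in X$. These functions increase with $j$, and $w^{j,c}\wto w$. By the GCP, the limit
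\begin{equation*}
 \widehat P(w,x)=\lim_{j\to\infty}P(w^{j,c},x)
\end{equation*}
exists, and the sequence is eventually nondecreasing. The limit does not depend on $c$. Indeed, let $c'\ge\norm w_\infty$, let $\chi_j(x)=1$, and put $\phi=w^{j,c}$. Then $\phi\le w$ with equality at $x$, so (P3) and the GCP give
\begin{equation*}
 P(\phi,x)\le\liminf_iP(\phi^{i,c'},x)\le\lim_iP(w^{i,c'},x).
\end{equation*}
It follows that $\widehat P$ satisfies (P1), and (P3) shows that $\widehat P=P$ on $X$. If $w_n\wto w$ in $\widehat X$ and $x_n\to x$, take a common $c$ and any $j$ with $\chi_j=1$ near $x$. Then
\begin{equation*}
 \liminf_n\widehat P(w_n,x_n)\ge\liminf_nP(w_n^{j,c},x_n)\ge P(w^{j,c},x).
\end{equation*}
Letting $j\to\infty$ shows that $\widehat P$ satisfies (P3) on $\widehat X$.

\underline{Step 2: a compact set of test functions.}
We choose an absolutely convex set $\mathbb B\subset\widehat X$ that is compact in $C^k_{loc}$ and contains every $1-\chi_j$.

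If $\gamma>0$, let
\begin{equation*}
 \mathbb B=\{w\in\widehat X:\ \norm w_\infty\le1,\ \norm{\chi_iw}\le c_i\ \text{for all } i\}.
\end{equation*}
Take each $c_i$ so large that $\mathbb B$ contains the unit ball of $X$ and every $1-\chi_j$. This is possible because $\chi_i(1-\chi_j)=0$ for $j>i$. Compactness follows from the Arzel\`a--Ascoli theorem.

If $\gamma=0$, we first make an observation for $k\ge2$. In that case $M$ is covered by countably many open sets $V$, each with a finite dimensional space $E_V\subset X$ and a constant $C_V$, such that
\begin{equation}\label{eq:barrier}
 \text{at each } x\in V,\ \text{each } w\in X \text{ is touched from above by some } \bar w\in E_V \text{ with } \norm{\bar w}\le C_V\norm w.
\end{equation}
To see this, take a cutoff $\psi$ supported in a coordinate ball and equal to $1$ on $V$, and let
\begin{equation*}
 \bar w(y)=\psi(y)\big[w(x)+Dw(x)\cdot(y-x)+C\norm w\,|y-x|^2\big]+(1-\psi(y))\norm w.
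\end{equation*}
Now, for any $k$, let $(\phi_i)$ be a sequence in $X$ that contains $w_0$, a norm dense subset of the compactly supported functions in $X$, and, if $k\ge2$, a basis of each $E_V$. Let $\mathbb B$ be the closed absolutely convex hull, in the Fr\'echet space $C^k_{loc}$, of the functions $1-\chi_j$ and $\phi_i/(i+i\norm{\phi_i})$. These form a null sequence, so $\mathbb B$ is compact. Its elements satisfy $\norm w_\infty\le1$.

In both cases, convergence in $\mathbb B$ is the convergence $\wto$. Let $Z$ be the span of $\mathbb B$, normed so that $\mathbb B$ is its unit ball, and write $Z=Y^*$ by the Dixmier--Ng theorem. By compactness, the weak* and $C^k_{loc}$ topologies agree on $\mathbb B$.

\underline{Step 3: the selection.}
By Step 1 and the Krein--\v Smulian theorem, $\widehat P(\cdot,x)$ is weak* lower semicontinuous on $Z$. It is therefore the support function of the nonempty closed convex set
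\begin{equation*}
 K_x=\{\ell\in Y:\ \ell\le\widehat P(\cdot,x)\text{ on } Z\}.
\end{equation*}
We claim that $x\mapsto K_x$ is lower semicontinuous. Otherwise there are $\ell\in K_x$, $x_n\to x$ and $\ep>0$ with $\operatorname{dist}(\ell,K_{x_n})>\ep$. Separation in $Y$ gives $w_n\in\mathbb B$ with $\widehat P(w_n,x_n)\le\ell(w_n)-\ep$. Along a subsequence $w_n\wto w\in\mathbb B$, and then $\widehat P(w,x)\le\ell(w)-\ep$. This contradicts $\ell\in K_x$.

Michael's theorem now gives a norm continuous map $x\mapsto\ell_x\in K_x$, with $\ell_{x_0}$ any prescribed element of $K_{x_0}$. In particular, $\ell_{x_0}(w_0)$ can exceed any given number less than $P(w_0,x_0)$. Since $1-\chi_j\to0$ in $\mathbb B$ and the selection is norm continuous,
\begin{equation}\label{eq:loctight}
 \ell_x(1-\chi_j)\to0\quad\text{locally uniformly in } x.
\end{equation}
If $\gamma>0$, then $X\subset Z$, and each $\ell_x$ satisfies the hypotheses of Lemma \ref{lem:Courrege}. So $L(w,x)=\ell_x(w)$ belongs to $\LL_P$, and the proof is complete in this case.

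\underline{Step 4: the case $\gamma=0$.}
We must extend $\ell_x$ from $Z_0=Z\cap X$ to $X$. Put
\begin{equation*}
 q(w)=\inf_{z\in Z_0}\{P(w-z,x)+\ell_x(z)\},\qquad w\in X.
\end{equation*}
We have $q<\infty$, by the bound on $P$ if $k\le1$ and by \eqref{eq:barrier} if $k\ge2$. Because $\ell_x\le P(\cdot,x)$ on $Z_0$, any competitor for $q(w)$ and any competitor for $q(-w)$ have a nonnegative sum. So $q$ is finite and sublinear. By the Hahn--Banach theorem there is a linear functional $L(\cdot,x)\le q$. It is dominated by $P(\cdot,x)$ and agrees with $\ell_x$ on $Z_0$.

The norm of $L(\cdot,x)$ is locally bounded in $x$. For $k\le1$ it is at most $\Lambda$. For $k\ge2$ we have $L(w,x)\le\ell_x(\bar w)$, and $\ell_x$ is locally bounded on the finite dimensional space $E_V$. When $\gamma=0$, hypothesis (ii) of Lemma \ref{lem:Courrege} concerns norm convergence, so it holds. Hypothesis (i) follows from \eqref{eq:loctight}. Hence $L(\cdot,x)$ is a L\'evy functional at $x$.

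Finally, let $w\in X$. Each $\chi_jw$ lies in the norm closure of $Z_0$, so $L(\chi_jw,\cdot)$ is continuous. By \eqref{eq:tail} and \eqref{eq:loctight}, $L(\chi_jw,\cdot)\to L(w,\cdot)$ locally uniformly. Thus $L\in\LL_P$.
\end{proof}

\section{Lower semicontinuity of extremal operators}\label{sec:lsc}

We verify (P3) for two operators. The first gives Theorem \ref{thm:Lip} and the second gives Theorem \ref{thm:sharp}.

\subsection{The largest extremal operator}

Define
\begin{equation*}
 Q(w,x)=\inf\{\norm h:\ h\in X \text{ touches } w \text{ from above at } x\}.
\end{equation*}
Clearly $Q$ satisfies (P1) and (P2), and $Q(w,x)\le\norm w$.

\begin{lem}\label{lem:Q}
$Q$ satisfies \textup{(P3)}.
\end{lem}

\begin{proof}
Let $w_n\wto w$ and $x_n\to x$. Suppose that $h_n$ touches $w_n$ from above at $x_n$ and that $\limsup\norm{h_n}\le a$. We must show that $Q(w,x)\le a$.

If $\gamma>0$, a subsequence of $h_n$ converges in $C^k_{loc}$ to some $h$ with $\norm h\le a$, and $h$ touches $w$ from above at $x$. If $X=C^0_b$, then $Q(w,x)=\max\{\sup w,-w(x)\}$, as one sees from $h=\max\{w,w(x)\}$, and (P3) is evident.

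There remains the case $\gamma=0$, $k\ge1$. Choose diffeomorphisms $\Phi_n$, equal to the identity outside a fixed compact set and converging smoothly to it, with $\Phi_n(x)=x_n$. Replacing $w_n$ and $h_n$ by $w_n\circ\Phi_n$ and $h_n\circ\Phi_n$, we may assume $x_n=x$. Along a subsequence, $h_n\to h$ in $C^{k-1}_{loc}$ and $\norm{\nabla^ih_n}_\infty\to a_i$, where $\sum_{i\le k}a_i\le a$.

The function $g_n=h_n+w-w_n$ touches $w$ from above at $x$. Moreover $g_n\to h$ in $C^{k-1}_{loc}$, and $\limsup_n\sup_K|\nabla^ig_n|\le a_i$ on each compact set $K$. Let $(\psi_m)$ be a locally finite smooth partition of unity with compact supports, and put $H=\sum_m\psi_mg_{n_m}$. Then $H$ touches $w$ from above at $x$. Since $\sum_m\nabla^l\psi_m=0$ for $l\ge1$, we have, for $i\le k$,
\begin{equation*}
 |\nabla^iH|\le\sum_m\psi_m|\nabla^ig_{n_m}|+C\sum_m\sum_{l=1}^i|\nabla^l\psi_m|\,|\nabla^{i-l}(g_{n_m}-h)|.
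\end{equation*}
Given $\ep>0$, choose each $n_m$ so large that $|\nabla^ig_{n_m}|\le a_i+\ep$ on the support of $\psi_m$ and the $m$-th term of the second sum is at most $2^{-m}\ep$. Then $\norm H\le a+2(k+1)\ep$.
\end{proof}

\subsection{A gliding hump}

For the rest of this section, $I$ is continuous and has the GCP. The next proposition says that perturbations concentrating at a point cannot lower $\MM^+$ in the limit. If they did, we could add infinitely many of them, at separated scales, and obtain a function $u$ for which $I(u,\cdot)$ is discontinuous.

\begin{prop}\label{prop:hump}
Let $x_n\to x$ in $\Omega$ and $\norm{e_n}\to0$. Let $(h_n)$ be a bounded sequence in $X$ of functions that are flat at $x$, whose supports shrink to $x$, and with $\norm{h_n}_{C^k}\to0$. Then for every $w\in X$,
\begin{equation*}
 \MM^+(w,x)\le\liminf_n\MM^+(w+e_n+h_n,x_n).
\end{equation*}
\end{prop}

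\begin{proof}
Suppose not. Pass to a subsequence and multiply $w,e_n,h_n$ by a positive constant. Then there are $a\in\R$ and $v$, with $v,v+w\in U$, such that
\begin{equation*}
 \MM^+(w+e_n+h_n,x_n)\le a<I(v+w,x)-I(v,x)\qquad\text{for all } n.
\end{equation*}
Choose $\delta,\rho>0$ so that $v+sw+z\in U$ whenever $s\in[0,1]$ and $\norm z<3\rho$, and so that
\begin{equation}\label{eq:gap}
 I(v+w+z,x)-I(v+z,x)\ge a+5\delta\qquad\text{for } \norm z<\rho.
\end{equation}

\underline{Step 1: a small perturbation produces a fixed drop.}
By Lemma \ref{lem:cutoff}, $b=\sup_{n,r}(\norm{h_n}+\norm{\eta_rh_n})$ is finite. Choose an integer $N$ with $(k+3)b<N\rho$ and $\sup_n\norm{e_n}<N\rho$. Put $v_i=v+iw/N$ and
\begin{equation*}
 G(z,y)=\sum_{i=1}^NI(v_i+z,y),\qquad \norm z<3\rho,\ y\in\Omega.
\end{equation*}
This map is continuous and has the GCP. If $\norm z<\rho$, the definition of $\MM^+$ gives
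\begin{equation*}
 I(v_i+z+h_n/N,x_n)\le I(v_{i-1}+z-e_n/N,x_n)+a/N.
\end{equation*}
Sum over $i$, let $n\to\infty$, and use \eqref{eq:gap}. We obtain
\begin{equation}\label{eq:drop}
 \limsup_nG(z+h_n/N,x_n)\le G(z,x)-5\delta\qquad\text{for every } \norm z<\rho.
\end{equation}

\underline{Step 2: stability away from $x$.}
Call $\zeta\in X$ \emph{$s$-small} if it vanishes outside $B_s(x)$ and $|\zeta|\le s$. Let $\norm z<2\rho$ and $y\in\Omega\setminus\{x\}$. We claim that there is $s=s(z,y)>0$ such that
\begin{equation}\label{eq:stable}
 |G(z+\zeta,y)-G(z,y)|<\delta\qquad\text{whenever $\zeta$ is $s$-small and } \norm{z+\zeta}<3\rho.
\end{equation}
Fix $r\le r_x$ with $2r<d(x,y)$. For $s\le r$, an $s$-small $\zeta$ satisfies $-s\eta_r\le\zeta\le s\eta_r$, with equality at $y$. So for small $s$, the GCP places $G(z+\zeta,y)$ between $G(z-s\eta_r,y)$ and $G(z+s\eta_r,y)$. Both tend to $G(z,y)$ as $s\to0$, which proves the claim.

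\underline{Step 3: the construction.}
We build functions $g_m$ with disjoint supports and $\norm{g_m}\le b/N$, and radii $s_m>0$, such that $z_m=g_1+\dots+g_m$ vanishes on $B_{s_m}(x)$. By Lemma \ref{lem:cutoff}, $\norm{z_m}<\rho$. Start with $z_0=0$ and $s_0=1$. Given $z_{m-1}$ and $s_{m-1}$, make the following choices.
\begin{enumerate}
\item Choose $y_m\in\Omega$ with $0<d(y_m,x)<1/m$ and
\begin{equation*}
 G(z_{m-1},y_m)>G(z_{m-1},x)-\delta.
\end{equation*}
Put $t_m=\min\{s_{m-1},s(z_{m-1},y_m)\}$.
\item By \eqref{eq:drop}, choose $n\ge m$ so large that $H_m=h_n/N$ is $t_m$-small, $d(x_n,x)<1/m$, and $G(z_{m-1}+H_m,x_n)<G(z_{m-1},x)-4\delta$. By continuity, choose $y_m'\in\Omega$ with $0<d(y'_m,x)<1/m$ and
\begin{equation*}
 G(z_{m-1}+H_m,y_m')<G(z_{m-1},x)-4\delta.
\end{equation*}
Put $t_m'=\frac12s(z_{m-1}+H_m,y_m')$.
\item Since $H_m(x)=0$, we can choose $r\le r_x$ such that $\eta_rH_m$ is $t_m'$-small. Put
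\begin{equation*}
 g_m=(1-\eta_r)H_m,\qquad s_m=\min\{r/2,\ t_m,\ t_m'\}.
\end{equation*}
\end{enumerate}
The function $g_m$ vanishes on $B_r(x)$, while all later $g_i$ are $s_m$-small. So the supports are disjoint. Lemma \ref{lem:cutoff} gives $\norm{g_m}_{C^k}\to0$, and hence $z=\sum_mg_m\in X$ with $\norm z<\rho$.

By construction $z-z_{m-1}$ is $t_m$-small. Also $z-(z_{m-1}+H_m)=(z-z_m)-(H_m-g_m)$ is $2t_m'$-small. Two applications of \eqref{eq:stable} give
\begin{equation*}
 G(z,y_m)>G(z_{m-1},x)-2\delta,\qquad G(z,y_m')<G(z_{m-1},x)-3\delta.
\end{equation*}
Thus $G(z,y_m)-G(z,y_m')>\delta$ for every $m$, although $y_m\to x$ and $y_m'\to x$. This contradicts the continuity of $G(z,\cdot)$.
\end{proof}

\begin{prop}\label{prop:lsc}
If \eqref{eq:F} holds, then $\MM^+$ satisfies \textup{(P3)}.
\end{prop}

\begin{proof}
Let $w_n\wto w$ and $x_n\to x$. Put $z_n=w_n-w$, take $c>\sup_n\norm{z_n}_\infty$, and fix $j$ with $\chi_j=1$ near $x$. Let $T_n$ be $\eta_{r_x}$ times the Taylor polynomial of $z_n$ of order $k$ at $x$, in normal coordinates. Then $\norm{T_n}\to0$. The functions $\zeta_n=\chi_jz_n-T_n$ are flat at $x$ and bounded in $X$, and they tend to $0$ in $C^k_b$.

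Let $\ep_n=\norm{\zeta_n}_\infty$ and $r_n=d(x_n,x)+\ep_n^{1/(k+2)}+1/n$. For large $n$, define
\begin{equation*}
 h_n=\eta_{r_n}\zeta_n,\qquad e_n=T_n-\ep_n(1-\eta_{r_n}).
\end{equation*}
Since $\norm{1-\eta_r}\le Cr^{-k-1}$, we have $\norm{e_n}\to0$. By Lemma \ref{lem:cutoff}, $(h_n)$ is as in Proposition \ref{prop:hump}. Moreover,
\begin{equation*}
 w_n\ge w-c(1-\chi_j)+T_n+\zeta_n\ge w-c(1-\chi_j)+e_n+h_n,
\end{equation*}
with equality at $x_n$ for large $n$. The GCP for $\MM^+$ and Proposition \ref{prop:hump} give
\begin{equation*}
 \liminf_n\MM^+(w_n,x_n)\ge\MM^+\big(w-c(1-\chi_j),x\big).
\end{equation*}
Now let $j\to\infty$ and use \eqref{eq:F}.
\end{proof}

\section{The min-max formula on $(M,g)$}\label{sec:proofs}

\subsection{The proofs of Theorems \ref{thm:Lip} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:Lip}]
The GCP and the Lipschitz bound are preserved by infima and suprema, which gives one direction. Conversely, let $I$ be $\Lambda$-Lipschitz with the GCP. If $h$ touches $w$ from above at $x$, Lemma \ref{lem:Mplus} gives $\MM^+(w,x)\le\MM^+(h,x)\le\Lambda\norm h$. Hence $\MM^+\le\Lambda Q$. By Lemma \ref{lem:Q} and Proposition \ref{prop:selection}, $\Lambda Q$ is a supremum of L\'evy operators, and each of them satisfies $|L(w,x)|\le\Lambda\norm w$. So \eqref{eq:extremal} holds for the stable family $\LL$ in the statement, and Lemma \ref{lem:glue} applies. The functions $f^{ab}=I(v)-L^{ab}(v)$ are bounded if $I(v)$ is.
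\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:Mplus} and Propositions \ref{prop:lsc} and \ref{prop:selection} show that (a) implies (b). By Lemma \ref{lem:glue}, (b) implies (c), (d) and (e). Each of (c), (d) and (e) implies \eqref{eq:extremal} with $\LL=\LL(I)$, which gives (b) by the definition of $\MM^+$.

Finally, assume (b). For each $L\in\LL(I)$, dominated convergence gives
\begin{equation*}
 L(w,x)=\lim_jL\big(w-c(1-\chi_j),x\big)\le\liminf_j\MM^+\big(w-c(1-\chi_j),x\big).
\end{equation*}
Take the supremum over $L$. The opposite inequality in \eqref{eq:F} follows from the GCP.
\end{proof}

\begin{rem}\label{rem:max}
Let $\gamma=0$, let $I$ be Lipschitz, and assume \eqref{eq:T}. Then the suprema in (b) and (d) are attained. Indeed, the Hahn--Banach theorem gives a linear $\ell\le\MM^+(\cdot,x_0)$ with equality at $w_0$. By Lemma \ref{lem:Courrege} it is a L\'evy functional. Its extension to $\widehat X$ satisfies $\ell(w)=\lim_j\ell(w^{j,c})$, so it belongs to the set $K_{x_0}$ in the proof of Proposition \ref{prop:selection}. It can therefore be prescribed as $\ell_{x_0}$.
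\end{rem}

\subsection{Linear and convex operators}

\begin{cor}
Let $I:X\to C(\Omega)$ be Lipschitz, with the GCP and \eqref{eq:T}.
\begin{enumerate}
\item[(i)] If $I$ is linear, it is given by \eqref{eq:Levy} on all of $X$. If also $\gamma>0$, then $x\mapsto I(\cdot,x)$ is continuous in the norm of $X^*$.
\item[(ii)] If $I$ is convex, then $I(u,x)=\sup_b\{f^b(x)+L^b(u,x)\}$ on all of $X$, with $f^b\in C(\Omega)$ and $L^b\in\LL(I)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), $\MM^+=I$, so the operators produced by Proposition \ref{prop:selection} all equal $I$.

For (ii), let $\Lambda$ be the Lipschitz constant, fix $u$ and $\ep>0$, and let $J$ be the restriction of $I$ to the open ball of radius $\ep$ about $u$. It satisfies \eqref{eq:T}, so there is some $L\in\LL(J)\subset\LL(I)$. For $v$ in that ball and $t\le1$, convexity gives
\begin{equation*}
 t^{-1}\big(I(v+tw)-I(v)\big)\le I(v+w)-I(v)\le I(u+w)-I(u)+2\Lambda\ep.
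\end{equation*}
By Lemma \ref{lem:Mplus}, the right side is also an upper bound for $L(w)$. So $\phi\mapsto I(u)-2\Lambda\ep+L(\phi-u)$ lies below $I$, and it is within $2\Lambda\ep$ of $I$ at $u$.
\end{proof}

\subsection{Moduli of continuity}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Fix $v,w\in X$ and $\ep>0$. Let $\mathcal C$ be the set of families $(\ell_x)_{x\in\R^d}$ in $X^*$ such that, for all $x,y$ and $\phi$,
\begin{equation}\label{eq:C}
\begin{gathered}
 \ell_x(\phi)\le\MM^+(\tau_{-x}\phi,x),\qquad |\ell_x(\phi)-\ell_y(\phi)|\le\omega(|x-y|)N(\phi),\\
 |F_x(v+w)-F_x(v)-\ell_x(w)|\le2\Lambda\ep.
\end{gathered}
\end{equation}
Each $\ell_x$ has the GCP at $0$ and norm at most $\Lambda$. The set $\mathcal C$ is convex, and it is compact in the product of the weak* topologies. We will find an element of $\mathcal C$ made of L\'evy functionals.

\underline{Step 1: a simultaneous mean value theorem.}
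Put $\widetilde F_x(z)=\int_0^1F_x(v+sw+z)\,ds$. We claim that if $\norm{z_0},\norm{z_1}<\ep$, then some $(\ell_x)\in\mathcal C$ satisfies
\begin{equation}\label{eq:MV}
 \ell_x(z_1-z_0)=\widetilde F_x(z_1)-\widetilde F_x(z_0)\qquad\text{for all } x.
\end{equation}
Let $E\subset X$ be a finite dimensional space containing $v,w,z_0,z_1$. Let $F_x^{E,n}$ be the convolution of $F_x|_E$ with a smooth probability density supported in the ball of radius $1/n$ of $E$, the same density for all $x$. Define a functional on $E$ by
\begin{equation*}
 \ell_x^{E,n}=\int_0^1\!\!\int_0^1DF_x^{E,n}\big(v+sw+z_0+t(z_1-z_0)\big)\,ds\,dt.
\end{equation*}
It satisfies the first two conditions of \eqref{eq:C} for $\phi\in E$. Integration in $s$ gives the third condition, and integration in $t$ gives \eqref{eq:MV}, each with an error of at most $2\Lambda/n$. A limit along an ultrafilter containing the tails of the directed set of pairs $(E,n)$ proves the claim.

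\underline{Step 2: an auxiliary operator.}
Let $(x_i)_{i\ge1}$ be dense in $\R^d$. For $\norm z<\ep$ and $y\in\R^d$, put
\begin{equation*}
 J(z,y)=\sum_i2^{-i}\int_0^1I\big(\tau_{-x_i}(v+sw+z),\,x_i+y\big)\,ds.
\end{equation*}
This operator is Lipschitz, is continuous in $y$, and has the GCP. Its extremal operator satisfies
\begin{equation*}
 \MM_J^+(\phi,y)\le\sum_i2^{-i}\MM^+(\tau_{-x_i}\phi,x_i+y).
\end{equation*}
For $\phi=1-\chi_j$, each term eventually decreases to $0$, from an index $j$ that does not depend on $i$. So $J$ satisfies \eqref{eq:T}, by dominated convergence. By Theorem \ref{thm:sharp} there is a L\'evy functional $\bar\ell\le\MM^+_J(\cdot,0)$ at $0$.

The image of $\mathcal C$ under $(\ell_x)\mapsto\sum_i2^{-i}\ell_{x_i}$ is convex and weak* compact. Since $J(z,0)=\sum_i2^{-i}\widetilde F_{x_i}(z)$, Step 1 shows that its support function is at least $\MM_J^+(\cdot,0)$. By separation, $\bar\ell=\sum_i2^{-i}\ell_{x_i}$ for some $(\ell_x)\in\mathcal C$.

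\underline{Step 3: each $\ell_x$ is a L\'evy functional.}
Hypothesis (i) of Lemma \ref{lem:Courrege} follows from \eqref{eq:T}. Hypothesis (ii) is automatic if $\gamma=0$, so let $\gamma>0$, and let $w_n\wto0$ with supports in a fixed compact set. After subtracting cut off Taylor polynomials, which tend to $0$ in norm, we may assume that $w_n$ is flat at $0$. Then
\begin{equation*}
 |w_n|\le C\eta_r|y|^{k+\gamma}+\norm{w_n}_\infty(1-\eta_r).
\end{equation*}
On nonnegative functions that vanish at $0$ we have $0\le\ell_{x_i}\le2^i\bar\ell$. Hence
\begin{equation*}
 \limsup_n|\ell_{x_i}(w_n)|\le C2^i\,\bar\ell\big(\eta_r|y|^{k+\gamma}\big),
\end{equation*}
and the right side tends to $0$ with $r$, by Lemma \ref{lem:cutoff}. This proves (ii) for each $\ell_{x_i}$. By \eqref{eq:C}, every $\ell_x$ is a norm limit of these, so it satisfies (ii) as well.

\underline{Step 4: conclusion.}
The map $x\mapsto\ell_x$ is norm continuous, and $\tau_{x'}u\wto\tau_xu$ as $x'\to x$. So $L(u,x)=\ell_x(\tau_xu)$ is continuous in $x$, and $L\in\LL(I)$. For $a=v$ and $b=(v',n)$, let $(\ell^{ab}_x)$ be the family just constructed, with $w=v'-v$ and $2\Lambda\ep\le1/n$. Put $f^{ab}(x)=F_x(v)-\ell_x^{ab}(v)$, which is continuous by \eqref{eq:mod} and the continuity of $I(0,\cdot)$. Then
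\begin{equation*}
 f^{ab}(x)+L^{ab}(u,x)=F_x(v)+\ell^{ab}_x(\tau_xu-v).
\end{equation*}
The choices $a=\tau_xu$ and $b=(\tau_xu,n)$ give \eqref{eq:saddle}, as in Lemma \ref{lem:glue}. If $I$ commutes with translations, then $F_x$ and $\ell_x^{ab}$ do not depend on $x$.
\end{proof}

\section{Sharpness of the results}\label{sec:examples}

In this section $M=\Omega=\R$. Note that $\MM^+=I$ when $U=X$ and $I$ is sublinear.

\begin{example}[Mass at infinity]\label{ex:infinity}
Let $I(u,x)=\limsup_{y\to+\infty}u(y)-u(x)$. This operator is sublinear and Lipschitz and has the GCP, so Theorem \ref{thm:Lip} applies. Any linear $L\le I$ has $L(\chi_j-1,x)\le-1$ for large $j$, whereas for a L\'evy operator this quantity tends to $0$. Thus $\LL(I)$ is empty and \eqref{eq:F} fails.
\end{example}

\begin{example}[The supremum need not be attained]\label{ex:holder}
On $X=C^{0,\gamma}_b$ with $0<\gamma\le1$, let
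\begin{equation*}
 I(u,x)=\sup_{0<h\le1}\frac{(u(x+h)-u(x))_+}{h^\gamma+|x|^{\gamma/2}}.
\end{equation*}
This operator is sublinear and Lipschitz, with the GCP and \eqref{eq:T}. The function $I(u,\cdot)$ is continuous away from $0$ and lower semicontinuous everywhere. It is continuous at $0$ because $I(u,x)\le I(u,0)+2\norm u|x|^{\gamma/2}$ for $|x|\le1$.

Let $\phi(y)=\min\{1,|y|^\gamma\}$ and $u=\phi-\phi^2/2$, so that $I(\phi,0)=I(u,0)=1$. A L\'evy functional $\ell\le I(\cdot,0)$ at $0$ has $\int\phi\,d\mu\le1$, and hence $\ell(u)=\int(\phi-\phi^2/2)\,d\mu<1$. So the supremum in (d) is not attained for $v=0$, and (c) fails for $\ep=0$. On the other hand, the Hahn--Banach theorem gives a linear $\ell\le I(\cdot,0)$ with $\ell(u)=1$. It belongs to the Clarke differential of $I(\cdot,0)$, and it is not a L\'evy functional on $X$.
\end{example}

\begin{example}[Continuity in $x$ is needed]
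On the same space, let $F(u)=\limsup_{h\downarrow0}h^{-\gamma}(u(h)-u(0))$. This functional is sublinear and Lipschitz, with the GCP at $0$. It vanishes on functions that are constant near $0$, so the only L\'evy functional at $0$ below it is zero. Yet $F(\phi)=1$. Thus Theorem \ref{thm:sharp} has no analogue for a single functional, or for maps whose values are merely bounded functions.
\end{example}

\begin{example}[The spaces $C^0_b$ and $C^1_b$]
Let $U$ be the open unit ball of $X=C^0_b$ or $X=C^1_b$. For $n\ge2$, put $x_n=2^{-n}$. Choose continuous functions $0\le a_n\le1$ with disjoint supports in $(0,1)$ and $a_n(x_n)=1$. Let $E(u,x)=u(x+1)-u(x)$, and let
\begin{equation*}
 D_n(u,x)=u(2x-x_n)-u(x)\ \text{ on } C_b^0,\qquad
 D_n(u,x)=\frac{u(2x-x_n)+u(x_n)-2u(x)}{|x-x_n|}\ \text{ on } C^1_b,
\end{equation*}
with $D_n(u,x_n)=0$. These are L\'evy operators. For $0<|x-x_n|\le1$, the norm of $D_n(\cdot,x)$ is at least a constant $c>0$. With $\sigma_n(s)=\max\{-1/n,\min\{s,1/n\}\}$, define
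\begin{equation*}
 I(u,x)=\sum_{n\ge2}a_n(x)\Big[n^{-2}E(u,x)+\sigma_n\big(nD_n(u,x)-n^{-2}E(u,x)\big)\Big].
\end{equation*}
The $n$-th term is bounded by $2/n$ on $U$, so $I$ is continuous. The function $s+\sigma_n(t-s)$ is nondecreasing in $s$ and $t$ and commutes with adding a common constant. Hence $I$ has the GCP and \eqref{eq:T}, and $\MM^+\le a_n\max\{n^{-2}E,nD_n\}$ where $a_n>0$. Also $I(\cdot,x_n)=0$ on $U$.

Suppose that $L\in\LL(I)$. Then $L(\cdot,x_n)=0$, and near $x_n$,
\begin{equation*}
 L(\cdot,x)=a_n(x)\big[\theta(x)n^{-2}E(\cdot,x)+(1-\theta(x))\,nD_n(\cdot,x)\big],\qquad 0\le\theta(x)\le1.
\end{equation*}
Test $L$ on a function that is constant near $x_n$ and has $E(u,x_n)=1$. Continuity in $x$ forces $\theta(x)\to0$ as $x\to x_n$. So the norm of $L(\cdot,x)$ exceeds $cn/2$ at some $x\in(0,1)$, for every $n$. This contradicts the uniform boundedness principle, since each $L(u,\cdot)$ is bounded on $[0,1]$. Thus $\LL(I)$ is empty although \eqref{eq:F} holds.
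\end{example}

\section{Some Questions}\label{sec:questions}

\begin{question}
Suppose that $M$ is compact and that $I$ has the GCP and is Lipschitz from $X$ into $C^{0,\alpha}(M)$. Can the operators in Theorem \ref{thm:sharp} be chosen uniformly bounded from $X$ into $C^{0,\alpha}(M)$? Michael's theorem gives no modulus, and the proof of Theorem \ref{thm:modulus} uses translations.
\end{question}

\begin{question}
Singular operators, such as the normalized infinity Laplacian, are covered by Theorem \ref{thm:sharp} only on sets $U\times\Omega$ where they are continuous. Is there a useful representation across points where $\nabla u=0$, in terms of semicontinuous envelopes?
\end{question}

\end{document}
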